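# Octetonium Mixing and Dissociation at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $SU(2)_L$ doublet of color-octet scalars (COS) forms several color-singlet bound states, the octetonia, and the one made of charged scalars is a diphoton resonance. Existing predictions for this and other colored multiplets treat such states as independent, although $W$ exchange couples them by an energy comparable to their widths or larger. We solve the coupled problem to leading order in the ratio of mixing energy to binding energy. The result is a closed-form diphoton line shape that includes the whole spectrum of neutral pairs and holds for any mass splitting well below $m_W$. With only a radiative splitting and a small top Yukawa coupling, $|\eta_U|\simeq0.1$, the signal at 1 TeV is about half its accepted value. If the neutral scalars are lighter by more than half the binding energy, the resonance dissociates into them, and we calculate this width. At 1 TeV it is 20% of the two-gluon width for octets and nine times the two-gluon width for color triplets, where it removes most of the signal.

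---

The discovery of the Higgs boson has left open whether the Standard Model (SM) contains the entire scalar sector. Manohar and Wise [1] showed that Minimal Flavor Violation allows just one further type of scalar to couple to quarks, a doublet $S^A=(S^{A+},S^{A0})$ in the $(\mathbf 8,\mathbf 2)_{1/2}$ representation. Its Yukawa matrices are those of the SM times constants $\eta_U$ and $\eta_D$. The charged scalar and the two real neutral scalars have tree-level masses

$$m_+^2=m_S^2+\lambda_1\frac{v^2}{4},\qquad m_{R,I}^2=m_+^2+(\lambda_2\pm2\lambda_3)\frac{v^2}{4}. \tag{1}$$

Searches for decays to quarks exclude masses below 800 GeV, unless the scalars are fermiophobic [2].

Bound states probe the region of small Yukawa couplings. Kim and Mehen [3] studied the octetonia $O_+$, $O_R$ and $O_I$, made of $S^+S^-$, $S_RS_R$ and $S_IS_I$. They found that $gg\to O_+\to\gamma\gamma$ stands above the SM background for octetonium masses of 400–1000 GeV. Later work covered other electroweak multiplets [4–6], QCD corrections for scalar constituents [7], and finite constituent widths with interference [8]. The multiplet analyses add the resonances incoherently. In Refs. [5, 6] a resonance is taken to survive a mass splitting as long as the cascade decay of each constituent is slow.

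In this paper we show that both steps can fail at leading order, and we derive the formulas that replace them. The methods have precedents elsewhere. Matrix potentials and isospin eigenstates are used for electroweak dark matter [9], and propagator matrices for nearby resonances [10]. We treat the Coulomb spectrum in the manner of quantum defect theory [11]. The dissociation is analogous to autoionization and to charge exchange in hadronic atoms [12]. To our knowledge, neither the resulting signal nor the dissociation width has been calculated for colored multiplets.

We assume CP conservation, so that the CP-odd pair $S_RS_I$ decouples, and splittings $|m_+-m_{R,I}|\ll m_W$. Let $m$ be the common approximate mass. The Coulomb ground state has

$$\kappa=\tfrac32\alpha_s(2\kappa)\,m,\qquad E_b=\frac{\kappa^2}{m},\qquad |\psi(0)|^2=\frac{\kappa^3}{\pi}. \tag{2}$$

For the masses of interest $\kappa$ is of order $m_W$. The unmixed $O_+$ has the partial widths [3]

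$$\Gamma_{gg}=\frac{18\,\alpha_s^2(2m)\,\kappa^3}{m^2},\qquad \Gamma_{\gamma\gamma}=\frac{16\,\alpha^2\kappa^3}{m^2}. \tag{3}$$

In the channels $j=+,R,I$, the Hamiltonian of a color-singlet pair is

$$H_{jk}=\Big(2m_j-i\gamma_j-\frac{\nabla^2}{m}-\frac{3\alpha_s}{r}\Big)\delta_{jk}+U_{jk}(r)+\Big(c_{jk}-\frac{iA_{jk}}{2|\psi(0)|^2}\Big)\delta^3(\mathbf r). \tag{4}$$

Here $\gamma_j$ is the width of one constituent, $c_{jk}$ contains the quartic and other short-distance interactions, and $A_{jk}$ is the matrix of $1S$ annihilation widths. Gluons contribute $g_jg_k$ to $A_{jk}$, where

$$g=\sqrt{\Gamma_{gg}}\,\big(1,\;1/\sqrt2,\;1/\sqrt2\big). \tag{5}$$

With $\alpha_W=\alpha/s_W^2$ and $\alpha_Z=\alpha_W/c_W^2$, the exchange of one electroweak boson gives

$$\begin{aligned}
U_{++}&=-\frac{\alpha}{r}-\frac{\alpha_Z(1-2s_W^2)^2}{4}\,\frac{e^{-m_Zr}}{r},\\
U_{+R}=U_{+I}&=-\frac{\alpha_W}{2\sqrt2}\,\frac{e^{-m_Wr}}{r},\qquad U_{RI}=-\frac{\alpha_Z}{4}\,\frac{e^{-m_Zr}}{r}.
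\end{aligned} \tag{6}$$

Higgs exchange adds diagonal Yukawa potentials. When $H$ is symmetric under $R\leftrightarrow I$, which requires $\lambda_3=0$, only the combination $(R+I)/\sqrt2=S^0S^{0*}$ couples to the charged channel. We label this combination $0$.

Gluon fusion creates the pair in the local state $|g\rangle=g_j\,\delta^3(\mathbf r)/\psi(0)$, and only the charged component annihilates to photons. Near the mass $m_O$ of $O_+$, the amplitude is therefore proportional to $a(E)=\langle O_+|(E-H)^{-1}|g\rangle$. Integrating over the peak gives

$$\sigma[pp\to\gamma\gamma]=\frac{C_{gg}}{m_O\,s}\,\Gamma_{\gamma\gamma}\,P,\qquad P=\int\frac{dE}{2\pi}\,|a(E)|^2, \tag{7}$$

where $C_{gg}=(\pi^2/8)\int (dx/x)\,f_g(x)f_g(m_O^2/xs)$. Dropping the off-diagonal entries of $H$ gives the result of Ref. [3], $P=\Gamma_{gg}/\Gamma_+$ with $\Gamma_+=A_{++}+2\gamma_+$. We express our results through the correction factor

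$$\mathcal R=P\,\Gamma_+/\Gamma_{gg}. \tag{8}$$

The parton luminosity and the production $K$-factor cancel in this ratio.

To calculate $a(E)$, we expand in the last two terms of Eq. (4) and sum the enhanced contributions to all orders. The regular Coulomb $S$-wave of energy $-p^2/m$ is

$$\phi_p(r)=e^{-pr}\,{}_1F_1(1-\kappa/p;\,2;\,2pr),$$

with $p=\kappa/n$ for bound states and $p=-ik$ in the continuum. At an energy $\epsilon$ measured from threshold, the $S$-wave Coulomb propagator is

$$|\psi(0)|^2\left[\sum_{n\ge1}\frac{\phi_{\kappa/n}(r)\,\phi_{\kappa/n}(r')}{n^3(\epsilon+E_b/n^2)}+\int_0^\infty\frac{d\epsilon'}{2E_b}\,\frac{\phi_{-ik}(r)\,\phi_{-ik}(r')}{(1-e^{-2\pi\kappa/k})(\epsilon-\epsilon')}\right], \tag{9}$$

where $k^2=m\epsilon'$. The vertices of the expansion are

$$M_{jk}=V_{jk}-\frac i2A_{jk},\qquad V_{jk}=|\psi(0)|^2\Big[c_{jk}+\int d^3r\,\phi_{p_j}U_{jk}\phi_{p_k}\Big]. \tag{10}$$

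For $O_+$ we have $p_+=\kappa$. Its coupling to any neutral state then follows from the Laplace transform $\int_0^\infty dr\,r\,e^{-ur}\,{}_1F_1(a;2;qr)=u^{-2}(1-q/u)^{-a}$. With $\beta=\kappa+m_W$,

$$V_{+0}(p)=\frac{\kappa^3}{\pi}\,c_{+0}-\frac{2\alpha_W\kappa^3}{\beta^2-p^2}\left(\frac{\beta-p}{\beta+p}\right)^{\kappa/p}. \tag{11}$$

For the $R$ and $I$ channels separately, the $W$-exchange term is divided by $\sqrt2$.

The singularities of Eq. (9) are reproduced by the function

$$h(\nu)=\frac1\pi\Big[\Psi(1-\nu)-\ln\nu+\frac1{2\nu}\Big],\qquad \nu=\sqrt{-E_b/\epsilon}, \tag{12}$$

where $\Psi$ is the digamma function. Indeed, $\Psi(1-\nu)=\Psi(\nu)+\pi\cot\pi\nu$ shows that $\pi h/2E_b$ has residue $1/n^3$ at $\epsilon=-E_b/n^2$. Above threshold $\nu=i\kappa/k$, and the identity $\mathrm{Im}\,\Psi(1+ix)=\frac\pi2\coth\pi x-\frac1{2x}$ gives

$$\mathrm{Im}\,h=-\frac{1}{1-e^{-2\pi\kappa/k}}, \tag{13}$$

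which matches the cut.

Each neutral propagator in the expansion is weighted by the product $f(\epsilon')$ of its two neighboring vertices. The function $\phi$ is analytic in the energy, and the interactions in the neutral channels have short range. Hence $f$ varies only on a scale of order $E_b$, even across the threshold. Let $\bar f$ be its value at the Coulomb state closest in energy to $O_+$. The spectral sum equals $\bar f\,\pi h/2E_b$ plus a remainder from which the nearby singularities have been subtracted.

Apart from a local divergence absorbed in the short-distance coefficients, this remainder is of order $f/E_b$. It shifts the levels by $O(V^2/E_b)$, changes couplings by a relative amount $O(|M|/E_b)$, and opens no decay channel. We drop it. In the charged channel the same argument leaves only the $1S$ pole. What remains is a geometric series, whose sum is our main result:

$$\boxed{\;a(E)=\sum_k\big[(D-M)^{-1}\big]_{+k}\,g_k,\qquad D=\mathrm{diag}\Big(\epsilon_++E_b,\ \frac{2E_b}{\pi h(\nu_R)},\ \frac{2E_b}{\pi h(\nu_I)}\Big)\;} \tag{14}$$

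Here $\epsilon_j=E-2m_j+i\gamma_j$, and $M$ is evaluated on the nearest Coulomb states. Equation (14) requires $|M|,\gamma_j\ll E_b$. It makes no assumption about the relative sizes of the mixing, the widths and the splittings. Its consequences depend on whether $O_+$ lies near an isolated neutral level, in a neutral continuum, or among the dense levels in between.

Suppose first that a single neutral $nS$ level lies near $O_+$. Then $D_j\simeq n^3(\epsilon_j+E_b/n^2)$, and rescaling that channel by $n^{-3/2}$ leaves the two-level Hamiltonian

$$H_2=\begin{pmatrix}\delta/2&V\\ V&-\delta/2\end{pmatrix}-\frac i2\begin{pmatrix}\Gamma_1&\Gamma_{12}\\ \Gamma_{12}&\Gamma_2\end{pmatrix}.$$

In it $\delta$ is the difference of the unmixed masses, and

$$V=\frac{V_{+j}}{n^{3/2}},\qquad \Gamma_1=\Gamma_+,\qquad \Gamma_{12}=\frac{A_{+j}}{n^{3/2}},\qquad \Gamma_2=\frac{A_{jj}}{n^3}+2\gamma_j .$$

Define $\xi=g_j/(g_+n^{3/2})$, $T=\Gamma_1+\Gamma_2$ and $\Lambda=\delta(\Gamma_1-\Gamma_2)+4V\Gamma_{12}$. The amplitude is $a=\sqrt{\Gamma_{gg}}\,(E-z_0)/d(E)$, with $d=\det(E-H_2)$ and $z_0=(H_2)_{22}-\xi(H_2)_{12}$.

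For real $E$ we have $\mathrm{Im}\,d=T(E-E_*)/2$, where $E_*=-\Lambda/2T$. Both zeros $z_a,z_b$ of $d$ lie in the lower half plane. Closing the contour above gives $\mathrm{Im}\int dE/d=0$ and $\mathrm{Im}\int (E-E_*)\,dE/d=-\pi$, that is,

$$\int\frac{dE}{2\pi}\frac{E-E_*}{|d|^2}=0,\qquad \int\frac{dE}{2\pi}\frac{(E-E_*)^2}{|d|^2}=\frac1T .$$

The remaining integral is the overlap of two Lorentzians. Writing $z_a-z_b=x+iy$,

$$\int\frac{dE}{2\pi|d|^2}=\frac{T}{(T^2/4-y^2)(T^2/4+x^2)},$$

where

$$(x+iy)^2=\Big(\delta-\frac i2(\Gamma_1-\Gamma_2)\Big)^2+(2V-i\Gamma_{12})^2 .$$

Expanding $|E-z_0|^2$ about $E_*$ and combining the three integrals, we obtain

$$\mathcal R=\frac{\Gamma_1}{T}\left\{1+\frac{4\,[\delta\,\Gamma_2+V(\xi T-2\Gamma_{12})]^2+T^2(\Gamma_2-\xi\Gamma_{12})^2}{T^2(\delta^2+4V^2+\Gamma_1\Gamma_2-\Gamma_{12}^2)-\Lambda^2}\right\}. \tag{15}$$

As a check, $\mathcal R\to1$ when $|\delta|\to\infty$.

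The most important application is a nearly degenerate doublet, for which $O_+$ mixes with the $1S$ state of channel $0$. With a common constituent width $\gamma$ we have $\xi=1$ and $\Gamma_1=\Gamma_2$. Setting $b=\Gamma_{12}/\Gamma_+$,

$$\mathcal R=\frac12+\frac12\,\frac{[\delta+2(1-b)V]^2+(1-b)^2\Gamma_+^2}{\delta^2+(1-b^2)(\Gamma_+^2+4V^2)}. \tag{16}$$

By the Cauchy–Schwarz inequality the last fraction is at most $2/(1+b)$, so

$$\frac12\le\mathcal R\le\frac12+\frac1{1+b}. \tag{17}$$

For $|V|\gg\Gamma_+$ the lower limit is approached at $\delta=-2(1-b)V$ and the upper one at $\delta=2(1+b)V$. The suppression has a simple origin. One eigenstate is close to the weak isotriplet, which carries half of the $S^+S^-$ component but does not couple to gluons.

When $\lambda_2=\lambda_3=0$, gauge loops give $m_+-m_0=\alpha m_Z/2$ for $m\gg m_Z$ [13]. Using Eq. (6) and $\langle e^{-\mu r}/r\rangle_{1S}=4\kappa^3/(2\kappa+\mu)^2$, we find

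$$\delta=\alpha\Big[m_Z-\kappa+\frac{4\kappa^3}{(2\kappa+m_Z)^2}\Big]=\frac{\alpha m_Z^2(3\kappa+m_Z)}{(2\kappa+m_Z)^2}. \tag{18}$$

Photon and $Z$ exchange thus cancel the radiative splitting at large $\kappa$, while $V=V_{+0}(\kappa)$ grows in magnitude. Mixing becomes more important as the mass increases.

We also need the electroweak part of $A$. For $m\gg m_Z$ and negligible Higgs couplings, the rates of Ref. [3] correspond to the following amplitudes in the channels $(+,0)$, in units of $\sqrt{\Gamma_{\gamma\gamma}}$:

$$\gamma\gamma:\ (1,0),\qquad Z\gamma:\ \frac{(1-2s_W^2,\ 0)}{\sqrt2\,s_Wc_W},\qquad ZZ:\ \frac{\big((1-2s_W^2)^2,\ 1\big)}{4s_W^2c_W^2},\qquad WW:\ \frac{(1,1)}{2\sqrt2\,s_W^2}.$$

The relative signs are fixed by the seagull vertices. For $s_W^2=0.231$, summing the outer products gives

$$\Gamma_+=\Gamma_{gg}+4.32\,\Gamma_{\gamma\gamma}+2\gamma,\qquad \Gamma_{12}=\Gamma_{gg}+2.92\,\Gamma_{\gamma\gamma}. \tag{19}$$

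Table 1 evaluates these formulas.

| $2m$ (GeV) | 400 | 600 | 800 | 1000 | 2000 |
|---|---|---|---|---|---|
| $\kappa$ (GeV) | 36.6 | 52.1 | 67.1 | 81.6 | 151 |
| $\Gamma_{gg}$ (GeV) | 0.208 | 0.244 | 0.274 | 0.302 | 0.413 |
| $-V$ (GeV) | 0.140 | 0.281 | 0.443 | 0.620 | 1.59 |
| $\delta$ (GeV) | 0.483 | 0.421 | 0.374 | 0.337 | 0.229 |
| $\mathcal R$ for $\gamma=0$ | 0.99 | 0.97 | 0.93 | 0.86 | 0.57 |
| $\mathcal R$ for $2\gamma=\Gamma_{gg}/4$ | 0.82 | 0.65 | 0.55 | 0.51 | 0.52 |
| $\Gamma_{\rm dis}/\Gamma_{gg}$, color octet | 0.04 | 0.09 | 0.15 | 0.20 | 0.46 |
| $\Gamma_{\rm dis}/\Gamma_{gg}$, color triplet | 0.84 | 2.6 | 5.3 | 8.8 | 31 |

**Table 1.** The first six rows describe octetonium with a purely radiative splitting. The last two give the dissociation width just above its threshold for a scalar doublet, from Eq. (23). We use $c_{jk}=0$, $\alpha=1/128$, $m_W=80.4$ GeV, $m_Z=91.2$ GeV, and one-loop five-flavor running from $\alpha_s(m_Z)=0.118$.

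At 1 TeV the choice $2\gamma=\Gamma_{gg}/4$ corresponds approximately to $|\eta_U|=0.1$. There Ref. [3] finds a signal of 1.4 fb over a background of 0.23 fb in a 6 GeV window. The two poles are only 1.3 GeV apart, so both fall in that window. For a degenerate doublet the signal becomes about 0.7 fb.

Mixing also changes the pattern of final states. When only the isosinglet $(1,1)/\sqrt2$ is produced, the amplitudes above give $WW:ZZ:Z\gamma:\gamma\gamma=9.4:3.3:0.81:1$. The incoherent sum gives $4.7:2.1:0.81:1$.

Next suppose that the neutral scalars are lighter by $\Delta m>E_b/2$, so that $O_+$ lies in their continuum, several widths above its edge. Now $h$ is of order one and varies slowly. Equation (14) reduces to a single pole with self-energy $\pi V_{+0}^2h/2E_b$. Continuing Eq. (11) to $p=-ik$, with $k^2=m(2\Delta m-E_b)$, and using Eq. (13), we obtain the width for $O_+\to S^0S^{0*}$:

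$$\Gamma_{\rm dis}=\frac{m\kappa\,|\psi(0)|^2}{1-e^{-2\pi\kappa/k}}\left[c_{+0}-\frac{2\pi\alpha_W}{\beta^2+k^2}\exp\Big(-\frac{2\kappa}{k}\arctan\frac k\beta\Big)\right]^2 . \tag{20}$$

The signal is reduced by

$$\mathcal R=\frac{\Gamma_+}{\Gamma_++\Gamma_{\rm dis}}. \tag{21}$$

If $m_R\ne m_I$, each open channel contributes half of Eq. (20), with its own $k$ and with $c_{+0}\to\sqrt2\,c_{+j}$.

The Coulomb attraction of the outgoing pair cancels the phase-space suppression, so $\Gamma_{\rm dis}$ is finite as soon as the channel opens. From gauge interactions alone it exceeds all electroweak annihilation widths combined at every mass in Table 1. Quartic couplings can make it dominant. For example, the operator $(\lambda_8/4)(S^{A\dagger}S^A)^2$ gives $c_{+0}=\lambda_8/m^2$, and at 1 TeV and $k\to0$ we find $\Gamma_{\rm dis}/\Gamma_{gg}=0.38\,(\lambda_8-0.74)^2$.

Between these two regimes, $O_+$ overlaps several neutral levels with $n\gg1$ and spacing $\omega=2E_b/n^3$. Here we can bound the integral of Eq. (14). For the single neutral channel $0$,

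$$a=\sqrt{\Gamma_{gg}}\;\frac{1+M_{+0}G}{E-m_O+i\Gamma_+/2-M_{+0}^2G},\qquad G=\frac1{D_0-M_{00}} .$$

At large $\nu$, $h=\cot\pi\nu+O(\nu^{-2})$. To our accuracy this gives $G=(\pi/2E_b)\cot\pi(\nu-\mu)$, where $\tan\pi\mu=\pi M_{00}/2E_b$ and $\mathrm{Im}\,\mu\le0$. Since $|\cot z|\le\coth(\mathrm{Im}\,z)$, at $E=m_O+iw$ with $w\ge\Gamma_+/2$ we have

$$|M_{+0}^2G|\le\frac{\Gamma'}2,\qquad \Gamma'\equiv\frac{\pi|M_{+0}|^2}{E_b}\coth\frac{\pi\Gamma_+}{2\omega}.$$

The amplitude is analytic in the upper half plane and falls as $1/E$. Cauchy's formula and the Cauchy–Schwarz inequality therefore give $P\ge2w\,|a(m_O+iw)|^2$. Choose $w=(\Gamma_++\Gamma')/2$, so that the denominator of $a$ has modulus at most $2w$. For $\Gamma'<2|M_{+0}|$ it follows that

$$\mathcal R\ge\Big(1-\frac{\Gamma'}{2|M_{+0}|}\Big)^2\frac{\Gamma_+}{\Gamma_++\Gamma'} . \tag{22}$$

As $\omega\to0$ the right side joins Eq. (21), to the order at which we work. At 1 TeV with $c_{jk}=\gamma=0$, it is about 0.67 at $n=4$ and increases with $n$. The crowded neutral levels therefore do not hide the resonance.

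The dissociation result extends to any colored scalar multiplet. For a color representation of dimension $d_R$ and Casimir $C_2$, one has $\kappa=C_2\alpha_sm/2$ and $\Gamma_{gg}=\pi C_2^2d_R\,\alpha_s^2|\psi(0)|^2/4m^2$. For isospin $I$, the $W$-exchange potential between adjacent members $T_3$ and $T_3'$ is multiplied by $t=I(I+1)-T_3T_3'$. At $k\to0$, and without contact terms, Eq. (20) becomes

$$\frac{\Gamma_{\rm dis}}{\Gamma_{gg}}=\frac{16\pi\,t^2\alpha_W^2}{C_2^2\,d_R\,\alpha_s^2(2m)}\;\frac{m^3\kappa}{\beta^4}\,e^{-4\kappa/\beta}. \tag{23}$$

Color triplets annihilate slowly, so this ratio is large for them. For a doublet with $m=500$ GeV it is 8.8 when the channel opens at $\Delta m\simeq1.6$ GeV. By Eq. (20) it is still 4.6 at $\Delta m=10$ GeV and about 2 at 30 GeV. Cascade decays of the constituents are negligible throughout this range, so the criterion of Refs. [5, 6] would leave the heavier resonance intact. We find that it is suppressed by a factor of between about 3 and 9.

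As a second example, the split quartet of Ref. [6] has members of charge $-4/3$ and $-1/3$ at 458.5 and 455.7 GeV. With $t=3$ we obtain $\Gamma_{\rm dis}\simeq0.15$ GeV for the bound state of the former, whose annihilation width is about 0.01 GeV. Its diphoton line is reduced by an order of magnitude. The bound state of the lightest member cannot dissociate, so a limit based on that state is not weakened by this decay.

Our results have relative corrections of order $|M|/E_b$, which is 0.05 for 1 TeV octetonium. As an estimate of their size, unscreened $W$ exchange would change $|\psi(0)|^2$ by $\alpha_W/2\alpha_s\simeq15\%$. Like Ref. [3], we have used Coulombic wave functions and omitted interference with the SM continuum. The uncertainty in the overall normalization of Eq. (7) is therefore unchanged, and we have not derived a new experimental mass limit.

In summary, Eq. (14) gives the octetonium diphoton line shape with mixing, annihilation and constituent decay treated together, for any splitting well below $m_W$. Near degeneracy the integrated signal follows from Eq. (16) and can be halved. The 1 TeV resonance of Ref. [3] at $|\eta_U|=0.1$ nevertheless remains above the background. Once a constituent is heavier than its isospin partner by half the binding energy, its bound state dissociates at the rate of Eq. (20). For color triplets this sets in at splittings of a few GeV, and diphoton limits that rely on a heavier member of a multiplet must include it.
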